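\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\xic}{\av{x}_{\mathrm{IC}}}
\newcommand{\xq}{\av{x}_q}
\newcommand{\xg}{\av{x}_g}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\msb}{\overline{\mathrm{MS}}}

\begin{document}

\begin{titlepage}
\noindent Claude. Autonomous unpublished manuscript
\vspace{2cm}
\begin{center}
{\LARGE A QCD Bound on the Intrinsic Charm\\[2mm] Momentum of the Nucleon}
\end{center}
\vfill
\noindent
We derive upper and lower limits on the nucleon momentum fraction carried by
intrinsic charm (IC), without a fit and without a model for its shape in $x$.
At leading order in the heavy quark expansion, this fraction is given by three
unknown twist-four matrix elements. We show that Lorentz invariance,
light-cone positivity, and a Fierz identity bound the relevant combination in
terms of ordinary moments of the light parton distributions and the scale
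$\mu_0$ above which perturbative QCD applies. For the customary value
$\mu_0=1.3\GeV$, we find $-0.19\%\le\xic\le0.27\%$. The upper limit is about
five times smaller than the one from the CT18 global analysis, and about half
of the traditional light-cone model estimate. The limits hold at leading order
in $\alpha_s$ and in inverse powers of $m_c$ and $\mu_0$. Their dependence on
$\mu_0$ and their consequences for global fits are discussed.
\vfill
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}
\label{sec:intro}

Predictions for charm-initiated processes at hadron colliders depend on how
much charm the nucleon contains beyond what is produced by perturbative
radiation. Such an intrinsic charm (IC) component was proposed by Brodsky,
Hoyer, Peterson and Sakai (BHPS) \cite{BHPS}. Light-cone models suggest its
shape in $x$, but they do not fix its size, which is usually expressed by the
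momentum fraction $\xic$.

Existing limits on $\xic$ come from global fits. Pumplin, Lai and Tung
\cite{PLT} examined the BHPS, meson cloud, and sea-like shapes, and found that
the data allow values up to about $2\%$. The later CT18 study gives
$\xic\lesssim1.3\%$ for light-cone shapes, with a mild preference for $0.5\%$
\cite{CT18FC}. The NNPDF collaboration uses a flexible shape and obtains
$(0.62\pm0.28)\%$, or $(0.62\pm0.61)\%$ when missing higher orders are
included \cite{NNPDF}. Jimenez-Delgado et al.\ add low-energy data and use a
tighter tolerance, and conclude that $\xic$ is at most $0.5\%$ \cite{JHLM}.
These results are hard to reconcile or to sharpen, because a fitted charm
distribution can also absorb effects that have nothing to do with IC
\cite{CT14IC,CT18FC}.

On the theoretical side, IC is known to be a power correction of order
$1/m_c^2$ \cite{BCEGM}. Franz, Polyakov and Goeke \cite{FPG} calculated this
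correction for the charm part of the energy-momentum tensor. Their result
contains the three twist-four gluon operators of spin two \cite{KimLee}. The
nucleon matrix elements of these operators are not known, so the calculation
led to an order-of-magnitude estimate. To our knowledge, no bound has been
derived from it.

In this paper we show that the matrix elements need not be known in order to
limit IC. We address three questions: (i) can $\xic$ be written in terms of
quantities that have a definite sign; (ii) can those quantities be bounded by
measured properties of the light partons; and (iii) how does the resulting
range compare with the range allowed by the fits? Two of our tools are
borrowed. Positivity and Lorentz invariance were applied to twist-four quark
operators by Ellis, Furmanski and Petronzio \cite{EFP}. Sum rules with a
cutoff were used to bound power corrections in heavy meson physics by Voloshin
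and by Bigi et al.\ \cite{SV}. The new results are the representations
(\ref{upperid})--(\ref{lowerid}), the inequalities
(\ref{dbound})--(\ref{jbound}), and the limits (\ref{upper})--(\ref{lower})
that follow from them.

\section{Charm Momentum at the Scale $\mu\approx m_c$}
\label{sec:expansion}

Let $m=m_c$, and let $M$ and $P$ be the nucleon mass and momentum. We use the
metric $\eta=\mathrm{diag}(-1,1,1,1)$ and two null vectors with
$n\cdot\bar n=1$. For any vector we write $V_+=n\cdot V$ and
$V_-=\bar n\cdot V$, so that $V\cdot W=V_+W_-+V_-W_++V_iW_i$ with $i=1,2$. We
choose $P_+=1$, $P_i=0$, $P_-=-M^2/2$.

For color octet fields, $X\cdot Y=X^aY^a$, $X^2=X\cdot X$, and
$(X\times Y)^a=f^{abc}X^bY^c$. The covariant derivative obeys
$[D_\mu,D_\nu]X=g\,G_{\mu\nu}\times X$. The symbol $\av{O}$ denotes the
connected, spin-averaged matrix element $\frac12\av{P|O(0)|P}$ of an $\msb$
operator in the theory with three massless flavors. With
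\begin{equation}
F_i=G_{i+}\,,\qquad E=G_{-+}\,,\qquad J_\nu=D^\mu G_{\mu\nu}\,,
\end{equation}
the first two local moments of the gluon distribution are
\begin{equation}
\xg=\av{F_i\cdot F_i}\,,\qquad \av{x^3}_g=\av{D_+F_i\cdot D_+F_i}\,.
\end{equation}
We abbreviate $\tau=M^2\av{x^3}_g$, and write $\xq$ for the momentum fraction
of all light quarks and antiquarks.

The charm loop adds the following terms to the gluon Lagrangian (Eq.~(16) of
Ref.~\cite{FPG}, continued to our metric):
\begin{equation}
\mathcal L_c=-\frac{\alpha_s}{24\pi}\ln\frac{\mu^2}{m^2}\,
G_{\mu\nu}\cdot G^{\mu\nu}
+\frac{\alpha_s}{60\pi m^2}\Big[J_\mu\cdot J^\mu
+\frac{g}{12}\,G_\mu{}^{\nu}\cdot(G_\nu{}^{\rho}\times G_\rho{}^{\mu})\Big]
+O(m^{-4})\,.
\label{Leff}
\end{equation}
The charm momentum fraction can be read off from this expression. Let the
charm field propagate in the constant metric
$\eta^{\mu\nu}+\epsilon\,n^\mu n^\nu$, with $A_\mu$ held fixed. A linear
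change of coordinates with unit Jacobian removes $\epsilon$, so the loop is
still given by Eq.~(\ref{Leff}), with indices contracted by the new metric.
Hence $\av{x}_{c+\bar c}=\av{T^c_{++}}
=-2\av{\partial\mathcal L_c/\partial\epsilon}$. Define
\begin{equation}
j=J_+\,,\qquad K=\av{J^\mu\cdot D_+G_{\mu+}}\,,\qquad
w=-g\av{G_{12}\cdot(F_1\times F_2)}\,.
\end{equation}
The $\epsilon$ derivatives of $G_{\mu\nu}\cdot G^{\mu\nu}$, of
$J_\mu\cdot J^\mu$, and of the cubic term in the bracket have the matrix
elements $2\xg$, $\av{j^2}-2K$, and $-w/2$. This gives
\begin{equation}
\av{x}_{c+\bar c}=\frac{\alpha_s}{6\pi}\ln\frac{\mu^2}{m^2}\,\xg+\xic\,,
\qquad \xic=\frac{\alpha_s}{30\pi m^2}\,I\,,
\label{xic}
\end{equation}
where
\begin{equation}
I=2K-\av{j^2}+\tfrac12\,w\,.
\label{Idef}
\end{equation}
This is the result of Ref.~\cite{FPG}. It agrees with Eq.~(48) of that paper
after integration by parts and use of the Bianchi identity. The logarithm in
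Eq.~(\ref{xic}) is radiatively generated charm. The remainder $\xic$ is the
quantity that the fits of Refs.~\cite{PLT,CT18FC,NNPDF} seek to determine.

Our limits rest on three assumptions, none of which refers to the shape of IC:
\begin{itemize}
\item[(A)] The heavy quark expansion applies to charm, and we keep its
leading term, Eq.~(\ref{xic}).
\item[(B)] Products of light-cone fields can be written as sums over
intermediate states with no contribution from zero plus-momentum, just as for
the parton distributions themselves \cite{Jaffe}.
\item[(C)] The part of these sums with momentum transfer above a scale $\mu_0$
is given by perturbation theory, which we use at lowest order.
\end{itemize}

\section{Constraints from Lorentz Invariance}
\label{sec:lorentz}

Neither $K$ nor $w$ has an evident sign. In this section we replace them by
squares of the octet fields
\begin{equation}
d=D_iF_i\,,\qquad b=D_1F_2-D_2F_1=-D_+G_{12}\,,\qquad e=D_+E\,.
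\end{equation}
The second form of $b$ is the Bianchi identity, and the definition of $J_\nu$
gives $j=d+e$. Total derivatives have no forward matrix elements, so for any
two octet fields
\begin{equation}
\av{D_\alpha X\cdot D_\beta Y}-\av{D_\beta X\cdot D_\alpha Y}
=-g\av{X\cdot(G_{\alpha\beta}\times Y)}\,.
\label{parts}
\end{equation}
By Lorentz invariance and parity, every spin-averaged tensor is built from
$\eta$ and $P$. We apply this to two tensors.

\paragraph{The current--field tensor:}
Antisymmetry in the last two indices leaves
\begin{equation}
\av{J_\mu\cdot D_\alpha G_{\beta\gamma}}
=v_1P_\mu(\eta_{\alpha\beta}P_\gamma-\eta_{\alpha\gamma}P_\beta)
+v_2P_\alpha(\eta_{\mu\beta}P_\gamma-\eta_{\mu\gamma}P_\beta)+\dots
\end{equation}
Here and below, the dots stand for terms with no factor of $P$, which vanish
in all the components we use. Taking components gives $\av{j\cdot d}=2v_1$,
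$\av{j\cdot e}=v_1+v_2$, and $K=v_1+3v_2$. Therefore
\begin{equation}
K=3\av{j\cdot e}-\av{j\cdot d}\,.
\label{Krel}
\end{equation}

\paragraph{The field--field tensor:}
For an arbitrary vector $\xi$, let
$Y_{\mu\nu,\rho\sigma}=\av{(\xi^\alpha D_\alpha G_{\mu\nu})\cdot
(\xi^\beta D_\beta G_{\rho\sigma})}$. This tensor is quadratic in $\xi$,
antisymmetric within each pair of indices, and symmetric under exchange of the
pairs. Its general form is
\begin{align}
Y_{\mu\nu,\rho\sigma}={}&\eta_{\mu\rho}S_{\nu\sigma}+\eta_{\nu\sigma}S_{\mu\rho}
-\eta_{\mu\sigma}S_{\nu\rho}-\eta_{\nu\rho}S_{\mu\sigma}\nonumber\\
&+y_4(\xi_\mu P_\nu-\xi_\nu P_\mu)(\xi_\rho P_\sigma-\xi_\sigma P_\rho)+\dots,\\
S_{\mu\nu}={}&\big[y_0(\xi\cdot P)^2+y_1\xi^2\big]P_\mu P_\nu
+y_2(\xi\cdot P)(\xi_\mu P_\nu+P_\mu\xi_\nu)+y_3(\xi\cdot P)^2\eta_{\mu\nu}\,.
\nonumber
\end{align}
Choose $\xi^\alpha D_\alpha=D_++sD_1$, so that $\xi_+=0$, $\xi_-=1$, and
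$\xi_1=s$. Then
\begin{align}
Y_{1+,1+}&=y_0+(y_1+y_4)s^2\,, & Y_{2+,2+}&=y_0+y_1s^2\,,\label{Y1}\\
Y_{1+,-+}&=(y_4-y_2)s\,, & Y_{12,2+}&=-y_2s\,,\label{Y2}\\
Y_{12,12}\big|_{s=0}&=2y_3\,, &
Y_{-+,-+}\big|_{s=0}&=M^2y_0-2y_2-2y_3+y_4\,.\label{Y3}
\end{align}

To evaluate the left sides, write
$D_iF_j=\frac12\delta_{ij}\,d+\frac12\epsilon_{ij}\,b+\sigma_{ij}$, with
$\sigma_{ij}$ symmetric and traceless. By rotational symmetry about the
nucleon's direction, $\sigma_{ij}$ is uncorrelated with $d$, $b$, and $e$, and
$\av{\sigma_{11}^2}=\av{\sigma_{12}^2}$. Equation~(\ref{Y1}) then gives
\begin{equation}
y_0=\tfrac12\av{x^3}_g\,,\qquad
y_4=\av{(D_1F_1)^2}-\av{(D_1F_2)^2}=\tfrac14\av{d^2-b^2}\,.
\end{equation}
Next, Eq.~(\ref{parts}) and $F_1\cdot(F_1\times E)=0$ imply
\begin{align}
\av{D_+F_1\cdot D_1E}&=\av{D_1F_1\cdot D_+E}=\tfrac12\av{d\cdot e}\,,\\
\av{D_1G_{12}\cdot D_+F_2}-w&=\av{D_+G_{12}\cdot D_1F_2}=-\tfrac12\av{b^2}\,.
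\end{align}
The terms linear in $s$ in Eq.~(\ref{Y2}) therefore read
\begin{equation}
y_4-y_2=\av{d\cdot e}\,,\qquad y_2=\av{b^2}-w\,.
\end{equation}
Finally, the left sides of Eq.~(\ref{Y3}) are $\av{b^2}$ and $\av{e^2}$.
Eliminating the coefficients $y_k$ leaves two relations:
\begin{align}
w&=\av{d\cdot e}-\tfrac14\av{d^2}+\tfrac54\av{b^2}\,,\label{wrel}\\
2\tau&=\av{d^2}-8\av{d\cdot e}+4\av{e^2}+3\av{b^2}\,.\label{taurel}
\end{align}
The first removes the three-gluon operator. The second ties the twist-four
matrix elements to a twist-two moment.\footnote{These relations are algebraic,
so they can be tested on isotropic classical fields. For the SU(2) potential
$A_0^a=0$, $A^a_k=\delta^a_k$, with $g=M=1$, one finds $d^2=4$, $e=b=0$,
$w=-1$, $K=-4$, and $\tau=2$. This satisfies Eqs.~(\ref{Krel}), (\ref{wrel}),
and (\ref{taurel}).}

\paragraph{Sums of squares:}
Insert Eqs.~(\ref{Krel}) and (\ref{wrel}) into Eq.~(\ref{Idef}), and set
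$e=j-d$ there and in Eq.~(\ref{taurel}). The result is
\begin{align}
I&=5\av{j^2}-\tfrac{15}{2}\av{j\cdot d}-\tfrac58\av{d^2}+\tfrac58\av{b^2}\,,
\label{Iform}\\
0&=4\av{j^2}-16\av{j\cdot d}+13\av{d^2}+3\av{b^2}-2\tau\,.\label{zero}
\end{align}
We may add any multiple of Eq.~(\ref{zero}) to Eq.~(\ref{Iform}). The multiples
$-\frac{15}{32}$ and $\frac58$, chosen for simplicity, give
\begin{align}
I&=\tfrac{25}{8}\av{j^2}+\tfrac{15}{16}\tau
-\tfrac{215}{32}\av{d^2}-\tfrac{25}{32}\av{b^2}\,,\label{upperid}\\
I&=-\tfrac{65}{24}\av{j^2}-\tfrac54\tau
+\tfrac{5}{24}\av{(6d-7j)^2}+\tfrac52\av{b^2}\,.\label{lowerid}
\end{align}
In Eq.~(\ref{upperid}) the last two squares can only lower $I$, and in
Eq.~(\ref{lowerid}) they can only raise it. Thus \emph{to bound IC on both
sides, we need lower limits on these squares and an upper limit on the single
quantity $\av{j^2}$.}

\section{Limits from the Light Partons}
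\label{sec:light}

The field equation gives $j^a=\pm g\sum_q\bar q\gamma_+t^aq$, where the sign
depends on conventions and is immaterial here. In the gauge $A_+=0$, the
fields $j$, $d$, and $b$ therefore contain only the independent (``good'')
light-cone fields and their derivatives within the null plane. Let $\Phi$ be a
real linear combination of them. Its correlation function along $n$ is even,
as for $F_i$, and assumption (B) gives
\begin{equation}
\av{\Phi^2}=\sum_{X:\;q_+>0}\big|\av{X|\Phi^a(0)|P}\big|^2\,,\qquad q=P-P_X\,,
\label{spectral}
\end{equation}
with color summed and nucleon spin averaged. For $\Phi=F_i$, this is the usual
statement that $\xg$ is positive.

For the present fields the sum diverges quadratically, so the renormalized
matrix element need not be positive. To keep track of this, we split the sum
at $Q^2\equiv q^2=\mu_0^2$. The part below $\mu_0^2$ is some unknown number
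$R_\Phi\ge0$. By assumption (C), the part above comes from a single parton
that recoils with large transverse momentum. We show below that its density
$\rho_\Phi$ per unit $Q^2$ is constant. In dimensional regularization
$\int_0^\infty dQ^2=0$, so this part contributes $-\rho_\Phi\mu_0^2$. Hence
\begin{equation}
\av{\Phi^2}=R_\Phi-\rho_\Phi\mu_0^2\;\ge\;-\rho_\Phi\mu_0^2\,.
\label{master}
\end{equation}
The operator is renormalized at $\mu_0$. The neglected terms are suppressed by
a further power of $\alpha_s$ or of $1/\mu_0^2$.\footnote{A cutoff on colored
intermediate states does not respect Lorentz invariance. We therefore use
Sec.~\ref{sec:lorentz} only for the renormalized matrix elements, and
positivity only for $R_\Phi$.}

To calculate $\rho_\Phi$, take a massless parton with $p_+=1$ and $p_i=0$. Let
it recoil with $p'_+=1-z$ and $p'_i=-k_i$, so that $q_+=z$, $q_i=k_i$,
$q_-=Q^2/2$, and $Q^2=k^2/(1-z)$. Its phase space is
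\begin{equation}
\frac{dz\,d^2k}{2(1-z)(2\pi)^3}=\frac{dz\,dQ^2}{16\pi^2}\,.
\label{phase}
\end{equation}
If the parton carries a fraction $x$ of the nucleon momentum, the squared
amplitude scales as $x^2$ and the flux factor as $1/x$. The sum over partons
thus produces the momentum fractions $\xq$ and $\xg$. Each amplitude below
contains one factor $g$, so $\rho_\Phi\mu_0^2$ is proportional to
\begin{equation}
u=\frac{g^2\mu_0^2}{16\pi^2}=\frac{\alpha_s(\mu_0)\,\mu_0^2}{4\pi}\,.
\end{equation}

\paragraph{Quark recoil:}
Apart from the factor $gt^a$, the quark current is \cite{LB}
\begin{equation}
J_+=2\sqrt{1-z}\,,\qquad J_i=-\frac{k_i\mp i\epsilon_{ij}k_j}{\sqrt{1-z}}\,.
\end{equation}
It produces the field $A_\mu=-J_\mu/Q^2$, for which
$d=(k^2J_+-z\,k_iJ_i)/Q^2$ and $b=-z\,\epsilon_{ij}k_iJ_j/Q^2$. Thus
\begin{equation}
j=2\sqrt{1-z}\,,\qquad d=(2-z)\sqrt{1-z}\,,\qquad |b|=z\sqrt{1-z}\,.
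\end{equation}
The integrals of $|d|^2$, $|b|^2$, and $|6d-7j|^2$ over $0<z<1$ are
$\frac{17}{12}$, $\frac1{12}$, and $9$. The color factor is $C_F=\frac43$.

\paragraph{Gluon recoil:}
In this case $j=0$ at order $g$, so $d=-e$. Take real polarization vectors
$\varepsilon$ and $\varepsilon'$ with $\varepsilon_+=\varepsilon'_+=0$. The
three-gluon vertex produces the field
\begin{equation}
A_\nu=\frac{igf}{Q^2}\big[(\varepsilon\cdot\varepsilon')(p+p')_\nu
-2(\varepsilon\cdot p')\,\varepsilon'_\nu-2(\varepsilon'\cdot p)\,\varepsilon_\nu\big]\,,
\end{equation}
where $f$ is the color structure constant. With $k$ along the first axis, we
have $\varepsilon\cdot p'=-k\varepsilon_1$ and
$\varepsilon'\cdot p=k\varepsilon'_1/(1-z)$. Including the commutator term in
$G_{12}$, we obtain
\begin{align}
d&=z(q_-A_+-zA_-)
=igfz\big[(1-2z)\varepsilon_1\varepsilon'_1+\varepsilon_2\varepsilon'_2\big]\,,\\
b&=-iz\big[ikA_2+gf(\varepsilon_1\varepsilon'_2-\varepsilon_2\varepsilon'_1)\big]
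=-igfz\big[(2z-1)\varepsilon_1\varepsilon'_2+\varepsilon_2\varepsilon'_1\big]\,.
\end{align}
Averaging over initial states and summing over final ones gives
$|d|^2=|b|^2=g^2C_A\,z^2[z^2+(1-z)^2]$ with $C_A=3$. The integral over $z$ is
$\frac{7}{30}\,g^2C_A$.

All of these amplitudes are independent of $Q^2$, as claimed. Adding the quark
and gluon terms in Eq.~(\ref{master}), we find
\begin{align}
\av{d^2}&\ge-u\big[\tfrac{17}{9}\xq+\tfrac{7}{10}\xg\big]\,,\label{dbound}\\
\av{b^2}&\ge-u\big[\tfrac{1}{9}\xq+\tfrac{7}{10}\xg\big]\,,\label{bbound}\\
\av{(6d-7j)^2}&\ge-u\big[12\xq+\tfrac{126}{5}\xg\big]\,.\label{cbound}
\end{align}

\paragraph{The color current:}
Positivity of $j^2$ gives only a lower limit on it. The upper limit that we
need comes from Fermi statistics. The good quark components $\psi$ carry a
color index with $3$ values and a flavor--helicity index with $6$ values.
Normalize them so that $j^a=\pm g\,\psi^\dagger t^a\psi$. Let $\lambda^A$ be the
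SU(6) generators, with
$\mathrm{tr}\,\lambda^A\lambda^B=\frac12\delta^{AB}$, and define the color
singlet currents
\begin{equation}
V=\psi^\dagger\psi\,,\qquad V^A=\psi^\dagger\lambda^A\psi\,.
\end{equation}
With color indices $r,s$ and flavor--helicity indices $\alpha,\beta$, the
completeness relations for the two groups give
\begin{align}
(\psi^\dagger t^a\psi)^2&=\tfrac12\,
\psi^\dagger_{r\alpha}\psi_{s\alpha}\psi^\dagger_{s\beta}\psi_{r\beta}
-\tfrac16V^2\,,\\
V^AV^A&=\tfrac12\,
\psi^\dagger_{r\alpha}\psi_{r\beta}\psi^\dagger_{s\beta}\psi_{s\alpha}
-\tfrac1{12}V^2\,.
\end{align}
The first terms on the right cancel in the sum, because the fields
anticommute. Contact terms vanish in dimensional regularization. Therefore
\begin{equation}
j^2=-g^2\big[V^AV^A+\tfrac14V^2\big]\,.
\label{fierz}
\end{equation}
The same algebra underlies the separation of color, flavor, and charge
currents in two dimensions \cite{Affleck}.

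Equation~(\ref{master}) applies to each singlet current, and here the states
$X$ are ordinary hadrons. The recoil amplitude is $2\sqrt{1-z}$ times the
generator, and its square integrates to $2$. Since
$\lambda^A\lambda^A=\frac{35}{12}$, Eq.~(\ref{phase}) gives
\begin{equation}
g^2\av{V^AV^A}\ge-\tfrac{35}{6}\,u\xq\,,\qquad g^2\av{V^2}\ge-2u\xq\,.
\end{equation}
The minus sign in Eq.~(\ref{fierz}) turns these lower limits into the required
upper limit:
\begin{equation}
\av{j^2}\le\tfrac{19}{3}\,u\,\xq\,.
\label{jbound}
\end{equation}

\section{The Allowed Range at Various Energy Scales}
\label{sec:range}

Substituting Eqs.~(\ref{dbound}), (\ref{bbound}), and (\ref{jbound}) into
Eq.~(\ref{upperid}) gives our main result,
\begin{equation}
\xic\le\frac{\alpha_s}{30\pi m_c^2}\left[
\frac{\alpha_s(\mu_0)\,\mu_0^2}{4\pi}
\left(\frac{2345}{72}\xq+\frac{21}{4}\xg\right)
+\frac{15}{16}M^2\av{x^3}_g\right].
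\label{upper}
\end{equation}
In the same way, Eqs.~(\ref{bbound}), (\ref{cbound}), (\ref{jbound}), and
(\ref{lowerid}) give
\begin{equation}
\xic\ge-\frac{\alpha_s}{30\pi m_c^2}\left[
\frac{\alpha_s(\mu_0)\,\mu_0^2}{4\pi}
\left(\frac{1435}{72}\xq+7\xg\right)
+\frac{5}{4}M^2\av{x^3}_g\right].
\label{lower}
\end{equation}
\emph{No twist-four matrix element remains in these limits.} The lower one is
meaningful because $\xic$ is what is left after subtracting radiative charm,
and so can be negative.

For numerical values we take $m_c=1.3\GeV$ and $\alpha_s(m_c)=0.38$, which
makes the prefactor $2.39\times10^{-3}\GeV^{-2}$. We use $\xq=0.6$, $\xg=0.4$,
and $\av{x^3}_g=0.03$. The last value is deliberately large: lattice QCD gives
$\av{x^3}_g/\xg=0.023(9)$ at $2\GeV$, consistent with global fits
\cite{Delmar}. Even so, it contributes less than $0.01\%$ to either limit.
Table~\ref{tab:limits} shows the results.

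\begin{table}[htb]
\centering
\begin{tabular}{ccccc}
\hline
$\mu_0$ (GeV) & $\alpha_s(\mu_0)$ & $u$ (GeV$^2$) & lower limit & upper limit\\
\hline
1.0 & 0.48 & 0.038 & $-0.14\%$ & $0.20\%$\\
1.3 & 0.38 & 0.051 & $-0.19\%$ & $0.27\%$\\
2.0 & 0.30 & 0.095 & $-0.34\%$ & $0.50\%$\\
\hline
\end{tabular}
\caption{Limits on $\xic$ for three choices of the scale above which
perturbation theory is used. Logarithmic evolution of the matrix elements
between $\mu_0$ and $m_c$ is neglected.}
\label{tab:limits}
\end{table}

The middle row uses the scale at which Ref.~\cite{PLT} starts perturbative
evolution. There is also direct support for a value of this size. For the
electromagnetic current, the density in $Q^2$ is essentially $\int F_2\,dx$,
which is close to its partonic value already at $Q^2\sim1$--$2\GeV^2$
\cite{duality}. We conclude that, \emph{at leading order and with
$\mu_0=1.3\GeV$, intrinsic charm carries at most $0.27\%$ of the nucleon
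momentum, whatever its shape.}

\paragraph{Comparison with models:}
The limit applies equally to the BHPS, meson cloud, and sea-like scenarios.
The traditional BHPS probability of $1\%$ corresponds to $\xic=0.57\%$
\cite{PLT}, and lies above the allowed range in all three rows of the table.
For $\mu_0=1.3\GeV$, the BHPS probability must be below about $0.5\%$.

\paragraph{Comparison with global fits:}
Our upper limit is smaller than that of Ref.~\cite{PLT} by a factor of about
$7$, and smaller than that of CT18 \cite{CT18FC} by a factor of about $5$. It
is also below the central value of NNPDF \cite{NNPDF}, although it lies within
their total uncertainty. For Eq.~(\ref{upper}) to admit $0.62\%$, perturbation
theory would have to fail up to $\mu_0\approx2.3\GeV$. To admit $1.3\%$, it
would have to fail up to $\mu_0\approx3.7\GeV$.

The limit is below the final value of $0.5\%$ quoted in Ref.~\cite{JHLM}. That
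paper also reports $\xic<0.1\%$ from a fit with model shapes,
$\Delta\chi^2=1$, and no hadronic threshold factor. Our general limit does not
reach that figure.

\paragraph{Accuracy of the limits:}
Equations~(\ref{upper})--(\ref{lower}) are leading-order inequalities, and
they carry no confidence level. We have not calculated the corrections of
relative order $\alpha_s$, which could easily be tens of percent at these
scales. Corrections to assumption (C) in powers of $1/\mu_0^2$ can be reduced
by raising $\mu_0$, at the cost shown in the table.

The size of the $1/m_c^4$ terms can be estimated from the two-gluon part of
$\mathcal L_c$, which is the vacuum polarization. At gluon virtuality $Q^2$,
the logarithm in Eq.~(\ref{Leff}) is reduced by
\begin{equation}
6\int_0^1dz\,z(1-z)\ln\Big[1+z(1-z)\frac{Q^2}{m^2}\Big]
=\frac{Q^2}{5m^2}\Big(1-\frac{3Q^2}{28m^2}+\dots\Big)\,.
\end{equation}
Even at $Q=m_c$, the second term changes this function by only $11\%$ and its
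slope by $21\%$. This is an indication only, since it does not include the
operators with more gluon fields.

\section{Summary and Implications}
\label{sec:summary}

We have bounded the leading power correction to the charm momentum fraction
of the nucleon. Lorentz invariance expresses it through squares of light-cone
fields and one twist-two moment. Positivity limits the squares from below, and
Fermi statistics limits the square of the quark color current from above.
Under assumptions (A)--(C), with $\mu_0=1.3\GeV$, the result is
$-0.19\%\le\xic\le0.27\%$.

This range can be imposed as a constraint in global fits. If a fit requires a
much larger momentum fraction, then either the expansions used here converge
poorly, or the fitted charm is absorbing something else, such as missing
orders in the perturbative matching. For a nonnegative distribution, which
includes all the scenarios of Ref.~\cite{PLT}, the limit also caps the
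momentum in every interval of $x$, and hence the enhancement of
charm-initiated cross sections. It does not exclude a peak at large $x$ that
is compensated by a negative contribution at small $x$. Nor does it constrain
the difference $c-\bar c$ for distributions of indefinite sign.

How could the range be narrowed? More than half of the upper limit comes from
the four-quark matrix element $\av{j^2}$. In a color singlet state of three
quarks, every pair has $t^a\otimes t^a=-\frac23$, and this matrix element
cannot be positive. If lattice QCD confirms $\av{j^2}\le0$ for the full
nucleon, Eq.~(\ref{upperid}) lowers the limit to $0.13\%$. In addition, we
have used only $R_\Phi\ge0$ for the singlet currents, whereas for the vector
and axial currents $R_\Phi$ is an integral of structure functions at low
$Q^2$. Any measured contribution to those integrals tightens
Eq.~(\ref{jbound}), and with it both limits on IC.

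\end{document}
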